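\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{A Note on the Free Energy and Capacity of Interacting Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The capacity of an isolated send/receive pair of Ising spins is an extremal Gibbs free energy. Once the pairs interact, the extremization involves exponentially many parameters. It is carried out here for arbitrary weak interactions, in any dimension, about any nondegenerate memoryless channel with finite alphabets. The capacity is the free energy of a spin system whose couplings decay exponentially and do not depend on the volume. It is analytic in the interaction, the optimal input is a unique Gibbs distribution, and the variance of the decimation work is the channel dispersion. The binary symmetric channel with crosstalk is solved exactly in an explicit parameter range. Its capacity is the free energy of the Kac--Baker chain, and no hidden Markov input attains it.
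\end{abstract}
\maketitle

\section{Introduction}

In 1953 S. Muroga \cite{muroga} wrote the capacity of an invertible channel as the logarithm of a sum of exponentials, on the condition that a certain formal input distribution is nonnegative. Fifty-five years later D. Ford \cite{ford} identified the capacity of an Ising send/receive pair with the minimal Gibbs free energy change of a decimation. Operational equivalences between communication and work have since been proved for general channels \cite{hsieh}.

These equivalences do not locate the extremum. For Ford's independent pairs there is one parameter to vary. With interactions the channel has memory, and every sent configuration has its own parameter. For such channels there are Markov approximations \cite{chensiegel}, duality bounds \cite{huleihel}, and leading terms at low or high noise \cite{hanmarcus,pfister}. Exact solutions rely on special structure, such as additive noise \cite{alajaji}. The closest result is that of Zhang, Chen and Wang \cite{zhang}, who build on \cite{post}. They show that feedback does not help, and so determine the capacity, for nearly memoryless chains whose state is the previous output. They require the unperturbed channel to be square and invertible on its active inputs.

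This note solves the extremization for all sufficiently weak interactions. There are three results.

(i) In any dimension, for square and rectangular channels alike, the capacity is the free energy of a Hamiltonian with exponentially decaying couplings. It is given by a convergent series, and the optimal input is a Gibbs distribution of the same kind (Theorem 1).

(ii) The mean and variance of the decimation work determine the logarithm of the optimal code size on $n$ sites to within $O(\log n)$ (Theorem 2). Normal approximations were known for memoryless channels \cite{strassen,hayashi} and for channels whose state evolves independently of the input \cite{ppv,tt}. Intersymbol interference is included here.

(iii) A binary symmetric channel with one step of interference is solved exactly, and no hidden Markov input is optimal for it (Theorem 3). Han, Marcus and Wu \cite{hmw} record the belief that Markov inputs of every order fall short for channels with memory, and note that little has been proved. For the deterministic channels of \cite{mpw,hmw} a hidden Markov input always suffices.

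After a review of the model, the optimality conditions are solved by a cluster expansion. The three results are then read off in turn.

\section{Review}

Place a send/receive unit at each site of a finite set $\Lambda\subset\mathbb{Z}^d$, and let $n=|\Lambda|$. The sent symbols $x_i\in\X$ and received symbols $y_i\in\Y$ take finitely many values. A {\it cluster} $K$ is a finite nonempty set connected through nearest neighbors. At most $(2d)^{2k}$ clusters of size $k$ contain a given site. The Hamiltonian is
\begin{equation}\label{ham}
\beta H=-\sum_{i\in\Lambda}\log w(y_i|x_i)+\sum_{K\subset\Lambda}V_K(x_K,y_K),
\end{equation}
where $w$ is a channel with positive entries and
\begin{equation}\label{weak}
|V_K|\le\varepsilon^{|K|}.
\end{equation}
Every sufficiently weak interaction of finite range has this form. Neither causality nor translation invariance is assumed. The model of \cite{ford} is the case of binary symbols and $V=0$.

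The channel is the matrix
$$
W(y|x)=\frac{e^{-\beta H(x,y)}}{Z(x)},\qquad Z(x)=\sum_y e^{-\beta H(x,y)}.
$$
Its rows are written $W_x$ and their entropies $s(x)$. It acts on functions by $Wf(x)=\sum_yW(y|x)f(y)$.

Adding a term $c(x)$ to $H$ leaves $W$ unchanged and produces any desired input law $p'$. Let $\tilde H(x)$ and $\hat H(y)$ result from decimating $H+c$ over the receiver and over the sender, and let $Z$ be the total partition function. The Gibbs free energy change of \cite{ford} satisfies
$$
-\beta\Delta\mathcal{G}=\beta\langle\tilde H+\hat H-H-c\rangle+\log Z=I(p'),
$$
where $I$ is the mutual information. The capacity is $C_\Lambda=\max I(p')$. In terms of the relative entropy $D$, every positive output law $q$ satisfies
\begin{equation}\label{golden}
I(p')=\sum_xp'(x)D(W_x\|q)-D(p'W\|q).
\end{equation}

Let $C_0>0$ and $q_0$ be the capacity and optimal output of $w$. Then $D(w_x\|q_0)\le C_0$, and optimal inputs are supported on the set $\X_0$ where equality holds \cite{gallager}. Call $w$ {\it nondegenerate} if the rows indexed by $\X_0$ are linearly independent and the optimal input $p_0$, which is then unique, is positive on $\X_0$. This is assumed throughout.

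Every binary-input unit with distinct rows is nondegenerate, including every Ising pair with nonzero coupling. For general alphabets the nondegenerate units are dense. Indeed, an optimal input of minimal support has independent rows, and mixing a little of $q_0$ into each unused row removes that row from $\X_0$.

The letter $L$ denotes constants that depend only on $w$ and $d$ and may change from line to line. ``Small'' refers to thresholds of the same kind. None of these depends on $\Lambda$.

\section{A Nontrivial Decimation}

Attach a complex variable $z_i$ to each site and multiply $V_K$ by $\prod_{i\in K}(z_i/\varepsilon)$. The physical point is $z_i=\varepsilon$. Put $|z|=\max|z_i|$. A partition $\Lambda=\Lambda_1\cup\Lambda_2$ is a {\it splitting} at $z$ if $z_iz_j=0$ for all neighbors $i\in\Lambda_1$, $j\in\Lambda_2$.

Consider families $T_\Lambda(z)$, one member for each $\Lambda$, of numbers, or of functions or matrices indexed by configurations. They are required to be holomorphic on $|z|\le1/L$, to have entries bounded by $L^n$, and to have the same {\it base} $t=T_{\{i\}}(0)$ at every site. Such a family is {\it multiplicative} if $T_\Lambda=T_{\Lambda_1}\otimes T_{\Lambda_2}$ for every splitting. It is {\it additive} if $T_\Lambda=T_{\Lambda_1}+T_{\Lambda_2}$ for every splitting.

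Matrix products, entrywise products and summation over an index preserve multiplicativity. Averaging an additive family against multiplicative weights of unit sum gives an additive family. Three further rules are needed.

{\it (R1) Expansion.} Let $z1_S$ agree with $z$ on $S$ and vanish elsewhere. Define
$$
T^K(z)=\sum_{S\subset K}(-1)^{|K\setminus S|}T_K(z1_S).
$$
This vanishes when any $z_i$, $i\in K$, is zero. The Schwarz lemma in each variable gives
\begin{equation}\label{decay}
\|T^K(z)\|\le(L|z|)^{|K|}.
\end{equation}
The choice among the usual norms affects only $L$. The same alternating sum taken over a disconnected set factorizes over its components in the multiplicative case, and vanishes in the additive case. Inclusion and exclusion therefore give, respectively,
\begin{align}
T_\Lambda&=\sum_{S\subset\Lambda}\Big(\bigotimes_{K\in{\rm comp}(S)}T^K\Big)\otimes t^{\otimes(\Lambda\setminus S)},\label{mult}\\
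T_\Lambda&=\sum_{i\in\Lambda}t_i+\sum_{K\subset\Lambda}T^K.\label{add}
\end{align}

{\it (R2) A multiplicative family of square matrices with invertible base has a multiplicative inverse.} The argument is Dobrushin's induction \cite{dobrushin}, arranged so that the factors need not commute. Normalize $t$ to the identity, extend matrices by the identity outside their sites, and use the Euclidean operator norm. The claim is that $T_\Lambda$ is invertible and $\|T_{\Lambda\setminus i}T_\Lambda^{-1}\|\le2$. Assume this for smaller sets. Let $\bar K$ be $K$ together with its neighbors. By (\ref{mult}),
\begin{equation}\label{ratio}
T_\Lambda T_{\Lambda\setminus i}^{-1}=1+\sum_{K\ni i}T^K\,T_{\Lambda\setminus\bar K}T_{\Lambda\setminus i}^{-1}.
\end{equation}
The last ratio telescopes into at most $(2d+1)|K|$ factors of norm at most 2. By (\ref{decay}) the sum has norm at most $1/2$ for small $|z|$, which proves the claim. Hence $\|T_\Lambda^{-1}\|\le2^n$.

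{\it (R3) The entrywise exponential of an additive family is multiplicative. The entrywise logarithm of a multiplicative family with nowhere vanishing base is additive.} The first statement holds because (\ref{decay}) and (\ref{add}) bound an additive family by $Ln$. For the second, apply (\ref{ratio}) to diagonal matrices. Apart from the base terms, the logarithm is a sum of $n$ principal logarithms of numbers within $1/2$ of 1. Additivity follows by continuity from $z=0$.

Now $\beta H$ is additive by (\ref{weak}). It follows that $\log Z(x)$, $\log W$ and $s$ are additive and that $W$ is multiplicative.

\subsection{The Receiver's Hamiltonian}

Let $W^0$ and $w^0$ consist of the rows indexed by $\X_0^\Lambda$ and $\X_0$. The aim is to find an additive family $\Phi(y)$ such that
\begin{equation}\label{kkt}
W^0\Phi=s,\qquad e^{-\Phi}\in\text{row span of }W^0.
\end{equation}
At $z=0$ a solution is $\Phi_0=-\sum_i[\log q_0(y_i)+C_0]$. If $w^0$ is square, Muroga's choice $\Phi=(W^0)^{-1}s$ is additive by (R2). Otherwise the second condition is nonlinear, and the following construction is needed.

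Complete $w^0$ to an invertible matrix $\bar w$ with unit row sums. In the expansion (\ref{mult}) of $W^0$, replace $w^0$ by $\bar w$ and pad the cluster terms with zero rows. The result $\bar W$ is a multiplicative family of square matrices that has unit row sums and contains the rows of $W^0$. By (R2), $U=\bar W^{-1}\bar w^{\otimes\Lambda}$ and its inverse are multiplicative. Moreover $U$ is the identity at $z=0$, and
$$
U1=1,\qquad W^0U=(w^0)^{\otimes\Lambda}.
$$

The kernel of $w^0$ is orthogonal to the constants in $L^2(q_0)$. Choose a real orthonormal basis $\chi_0=1,\chi_1,\ldots$ of $L^2(q_0)$, some of whose members, called {\it silent}, span this kernel. On the span of the others $w^0$ has an inverse $w^+$, with $w^+1=1$. For a {\it mode} $\chi_\alpha=\prod_i\chi_{\alpha_i}(y_i)$ put
$$
A(\alpha)=\{i:\alpha_i\ne0\},\quad B(\alpha)=\{i:\chi_{\alpha_i}\text{ silent}\}.
$$

Write $\Phi=\Phi_0-Uu$ with $u=\sum u_\alpha\chi_\alpha$. The first condition in (\ref{kkt}) reads
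\begin{equation}\label{given}
\sum_{B(\alpha)=\emptyset}u_\alpha\chi_\alpha=(w^+)^{\otimes\Lambda}(W^0\Phi_0-s).
\end{equation}
The right side is additive with base zero. The second condition says that $e^{-\Phi}$ annihilates the kernel of $W^0$, that is,
\begin{equation}\label{silent}
\langle U\chi_\gamma,e^{Uu}\rangle=0\quad\text{whenever }B(\gamma)\neq\emptyset,
\end{equation}
in the bilinear form with weight $q_0^{\otimes\Lambda}$. At $z=0$, $u=0$, the Jacobian of (\ref{silent}) in the remaining coefficients is the identity. The implicit function theorem gives a unique holomorphic solution near that point. By uniqueness it is a sum across every splitting. What must be shown is that its radius of convergence does not shrink as $\Lambda$ grows.

Let $Q_i$ project onto the modes that are silent at $i$, let $U^\dagger$ be the transpose of $U$ in the bilinear form, and put $R_i=(U^\dagger)^{-1}Q_iU^\dagger$. Then (\ref{silent}) implies $U^{-1}(e^{-Uu}R_ie^{Uu})=0$ for every $i$. Expand in commutators, in the spirit of the Kirkwood--Thomas method for quantum ground states \cite{kt,dk}:
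\begin{equation}\label{comm}
\sum_{m\ge0}\frac1{m!}\sum_{\alpha^1,\ldots,\alpha^m}u_{\alpha^1}\cdots u_{\alpha^m}\,E=0,
\end{equation}
$$
E=U^{-1}\big([\cdots[R_i,U\chi_{\alpha^1}],\ldots,U\chi_{\alpha^m}]\,1\big).
$$
Inside the brackets, functions act by multiplication. Decompose $E=\sum_{S\subset\Lambda}E^S$, where
$$
E^S=\sum_{S'\subset S}(-1)^{|S\setminus S'|}E(z1_{S'}).
$$

Call the components of $S$ and the single sites outside $S$ {\it blocks}, and let $K_0$ be the block containing $i$. Write $A_k=A(\alpha^k)$, and let $m_j$ count the $A_k$ that contain $j$. For $z$ supported in $S$, $E$ is a tensor product over blocks. The factor on $K_0$ is the commutator expression for the restricted modes. The factor on any other block $K$ is $U_K^{-1}\prod_kU_K\chi_{\alpha^k|K}$. This has three consequences.

(a) $E^S=0$ unless every $A_k$ meets $K_0$ and every component $K\ne K_0$ of $S$ meets at least two of the $A_k$. Otherwise, since $U1=1$, a commutator vanishes or the factor on $K$ is independent of $z$.

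(b) Suppose the mode $\gamma$ occurs in $E^S$ and $j\notin S\cup K_0$. If $m_j=0$ then $\gamma_j=0$. If $j$ lies in $A_k$ alone then $\gamma_j=\alpha^k_j$.

(c) The sum of the absolute mode coefficients of $E^S$ is at most $2^mL^{1+|S|+\nu}$, where
$$
\nu=\sum_k|A_k\cap K_0|+\sum_{j\notin K_0,\ m_j\ge2}m_j.
$$

To check (c), note that the cluster terms of $U$ annihilate 1. In the expansion (\ref{mult}) of $U\chi_\alpha$ only clusters meeting $A(\alpha)$ survive, so $\|U\chi_\alpha\|_\infty\le L^{|A(\alpha)|}$. On a block $K$ the operators $U^{-1}$ and $R_i$, and the passage from the supremum norm to the coefficient sum, cost $L^{|K|}$. The commutator has $2^m$ terms. Finally, a site outside $S\cup K_0$ with $m_j\le1$ contributes exactly 1.

Replace $z$ by $\lambda z$ with $|z|\le1$. For a power series $f=\sum f_k\lambda^k$ write $|f|_r=\sum|f_k|r^k$. Since $E^S$ vanishes to order $|S|$ in $\lambda$, (c) and Cauchy's estimate give a constant $L_1\ge1$ such that, for small $r$,
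\begin{equation}\label{vertex}
\sum_\gamma|E^S_\gamma|_r\le2^mL_1^{1+\nu}(L_1r)^{|S|}.
\end{equation}

\subsection{A Multiscale Estimate}

Equation (\ref{comm}) determines the modes that are silent at $i$. It involves all modes that contain $i$, and their silent sites may be far away. The following weight compensates for this.

Consider all lattice cubes of side $2^t$, $t=0,1,\ldots$, in all positions, and give each the mass $2^{-td}$. At each scale the cubes containing a given site have total mass 1. For a nonempty set $F$, let $h(A|F)$ be the mass of the cubes that meet $A$ and miss $F$. Neighbors $i,j$ have $h(j|i)=\sum_t2^{-t}=2$. Summing over the edges of a spanning tree gives two facts about a cluster $K$. First, $h(K|i)\le2|K|$ for $i\in K$. Second, the cubes that meet $K$ without containing it have mass at most $4|K|$.

Put $d'=d+1$ and $\mu=2(d'+1+\log L_1)$, and define
$$
\omega(\alpha|F)=\exp\big[\mu\,h(A(\alpha)|F)-d'\,h(B(\alpha)|F)\big].
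$$
Each cube contributes $0$, $\mu-d'$ or $\mu$ times its mass to the exponent. The quantity to be bounded is
$$
X=\max_j\sum_{\alpha:\ j\in B(\alpha)}\omega(\alpha|j)\,|u_\alpha|_r .
$$

{\it Step 1: changing the reference site.} Let $i\in A=A(\alpha)$ and suppose $B=B(\alpha)\neq\emptyset$. Let $j\in B$ be nearest to $i$ in the supremum distance. Counting scale by scale gives $h(A|i)=h(A|j)$ and
$$
h(B|i)-h(B|j)=h(i|B)\ge\log(1+|i-j|).
$$
The inequality holds because cubes of side at most $|i-j|$ that contain $i$ miss $B$. Thus
$$
\omega(\alpha|i)\le(1+|i-j|)^{-d-1}\omega(\alpha|j),
$$
and the prefactor is summable over $j$. The modes with $B=\emptyset$ are given by (\ref{given}). By (R1) and $h(K|i)\le2|K|$, their weighted sum is at most $Lr$. Together,
$$
\sum_{\alpha:\ i\in A}\omega(\alpha|i)|u_\alpha|_r\le L(X+r).
$$
For $j\in A\cap K_0$, the unit cubes at the other points of $A\cap K_0$ show that $L_1^{|A\cap K_0|}\omega(\alpha|K_0)\le L_1\omega(\alpha|j)$. Hence
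\begin{equation}\label{leg}
\sum_{\alpha:\ A\cap K_0\ne\emptyset}\!\!L_1^{|A\cap K_0|}\omega(\alpha|K_0)|u_\alpha|_r\le L(X+r)|K_0|.
\end{equation}

{\it Step 2: the weight of a product.} Take a term allowed by (a) and a mode $\gamma$ allowed by (b). Let $m_\square$ count the $A_k$ that meet the cube $\square$. Let $\Theta$ be the sum of mass times $m_\square$ over the cubes that miss $K_0$ and have $m_\square\ge2$. Then
\begin{equation}\label{prod}
\omega(\gamma|i)\le e^{4\mu|S|}(eL_1)^{-\Theta}\prod_k\omega(\alpha^k|K_0).
\end{equation}
To see this, compare the exponents cube by cube, per unit mass, using $\log(eL_1)=\mu/2-d'$. A cube contributes at most $\mu$ on the left. Its contribution to the last two factors on the right is nonnegative, and is at least $m_\square\mu/2\ge\mu$ if the cube is counted in $\Theta$.

Cubes that meet a component of $S$ without containing it are covered by the factor $e^{4\mu|S|}$. Any other cube that meets $K_0$ contains $i$ and contributes nothing. There remain the cubes that cut no component, miss $K_0$ and have $m_\square\le1$. By (a) such a cube contains no component, so it misses $S$. By (b) it contributes equally to both sides. This proves (\ref{prod}).

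The unit cubes show that $\nu\le\Theta+\sum_k|A_k\cap K_0|$. The factor $L_1^\nu$ of (\ref{vertex}) is therefore absorbed by (\ref{leg}) and (\ref{prod}), and $e^{-\Theta}$ is left over.

{\it Step 3: the other components.} Fix $K_0$ and the $\alpha^k$, which fixes $\Theta$. Each component $K$ of $S$ carries the weight $\eta^{|K|}$, where $\eta=e^{4\mu}L_1r$. The sum over the components other than $K_0$ is at most $\exp\sum_K\eta^{|K|}$, with $K$ ranging over clusters that meet two of the $A_k$.

Assign each such $K$ to a cube that contains it and has side $2^t$ with $2^{t-1}<|K|\le2^t$. That cube has $m_\square\ge2$. For small $r$ the total assigned to one cube is at most
$$
2^{td}\sum_{k>2^{t-1}}(4d^2\eta)^k\le2^{-t}\,2^{-td}.
$$
The cubes missing $K_0$ receive at most $\Theta$ in all, and those meeting $K_0$ at most $2|K_0|$. The sum is thus at most $e^{\Theta+2|K_0|}$.

{\it Step 4: summation.} In (\ref{comm}) the terms with $S=\emptyset$ and $m\le1$ add up to $Q_iu$. By (a), every other nonzero term has either $i\notin S$ and $m\ge2$, or $i\in S$. Steps 1 to 3 give
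\begin{multline*}
X\le L\sum_{m\ge2}\frac{[L(X+r)]^m}{m!}\\+L\sum_{K_0\ni i}(Lr)^{|K_0|}e^{L(X+r)|K_0|}.
\end{multline*}
Let $X_k$ be defined like $X$, with all series truncated after order $\lambda^k$. It is finite, and $X_0=0$. Since $u$ vanishes at $\lambda=0$, the terms other than $Q_iu$ involve only lower orders of $u$. The same estimate therefore gives, for a fixed $L_2$ and small $r$,
$$
X_k\le L_2\big[(X_{k-1}+r)^2+r\big]\quad\text{if }X_{k-1}+r\le1.
$$
If also $(2L_2+1)^2r\le1$, induction yields $X_k\le2L_2r$ for all $k$.

Since $\omega\ge1$, this bound and (\ref{given}) give $\sum_\alpha|u_\alpha|_r\le Ln$ in every direction $z$. The Taylor series of $u$ converges on $|z|\le r/2$ for every $\Lambda$. Conditions (\ref{kkt}) and the splitting property persist there by analytic continuation. So $\Phi$ is an additive family.

\subsection{Quantities of Physical Interest}

Consider first the free energy and Gibbs distribution of $\Phi$,
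$$
C=\log\sum_ye^{-\Phi(y)},\qquad q=e^{-\Phi-C}.
$$
By (R3), $C$ is additive with base $C_0$ and $q$ is multiplicative. By (\ref{kkt}), $q=pW^0$ for a unique vector $p$ of unit sum. This vector is the restriction of $q\bar W^{-1}$ to $\X_0^\Lambda$, so it is multiplicative with base $p_0>0$. Then $\log p$ is additive. It is real at real $z$, so $p$ is strictly positive there.

Next put $\Gamma=s-W\Phi$, so that $D(W_x\|q)=C-\Gamma(x)$. The family $\Gamma$ is additive and its base is positive off $\X_0$. Its cluster terms vanish on $\X_0^K$. Let $N(x)$ count the letters of $x$ outside $\X_0$. For small $\varepsilon$, (\ref{decay}) gives
\begin{equation}\label{gap}
\Gamma(x)\ge N(x)/L,\qquad\Gamma=0\text{ on }\X_0^\Lambda.
\end{equation}
Identity (\ref{golden}) becomes
$$
I(p')=C-\langle\Gamma\rangle_{p'}-D(p'W\|q).
$$
Thus $I(p')\le C$, with equality only for $p'=p$.

The bounds on the families used only (\ref{weak}), so they hold for complex $V$ as well. The Taylor coefficients in $z$ are polynomials in $V$, and the uniformly convergent sums are therefore analytic in $V$. Applying (R1) to $\Phi$, $-\log p$ and $C$ completes the proof of the main result.

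\medskip\noindent{\bf Theorem 1.} {\it For every nondegenerate $w$ and every $d$ there are $\varepsilon_0>0$ and $L$ with the following property. If (\ref{weak}) holds with $\varepsilon\le\varepsilon_0$, there are couplings $\Phi^K(y_K)$, $\Psi^K(x_K)$ and numbers $C^K$, bounded by $(L\varepsilon)^{|K|}$, such that for every $\Lambda$
\begin{equation}\label{main}
C_\Lambda=\log\sum_ye^{-\Phi(y)}=nC_0+\sum_{K\subset\Lambda}C^K,
\end{equation}
where $\Phi=\Phi_0+\sum_{K\subset\Lambda}\Phi^K$ solves (\ref{kkt}). The optimal output is $e^{-\Phi-C_\Lambda}$. The optimal input is unique, has support $\X_0^\Lambda$, and equals
$$
p(x)=\prod_ip_0(x_i)\,\exp\Big[-\sum_{K\subset\Lambda}\Psi^K(x_K)\Big].
$$
The terms indexed by $K$ depend only on the interactions inside $K$, and they do so analytically.}
\medskip

In the language of \cite{ford}, $\Delta\mathcal{G}$ is minimized by $\beta c(x)=\log Z(x)-\log p(x)$. The single Zeeman constant becomes an exponentially decaying interaction, and so do both decimated Hamiltonians. For translation invariant $V$ the capacity per site, taken along growing cubes, is the analytic function
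$$
C_0+\sum_{K\ni0}\frac{C^K}{|K|}.
$$
The $C^K$ follow from finite capacities by inclusion and exclusion in (\ref{main}). In any dimension, accuracy $\delta$ therefore needs only clusters of $O(\log(1/\delta))$ sites, whose number and channel matrices are of size polynomial in $1/\delta$.

Consider secondly the fluctuations. At the optimum $Z=1$, and the decimation work of a single configuration, times $\beta$, is
$$
\iota(x,y)=\beta(\tilde H+\hat H-H-c)=\log\frac{W(y|x)}{q(y)}.
$$
Its mean is $C_\Lambda$. Call its variance $\sigma^2$, and let $v(x)$ be its variance given $x$. The conditional mean is constant on $\X_0^\Lambda$, so $\sigma^2=\langle v\rangle_p$. The family $v$ is additive. Its base is positive on $\X_0$, since $w_x\ne q_0$ there. Hence $n/L\le\sigma^2\le Ln$ for small $\varepsilon$.

Let $f$ be any real additive family, averaged under $W_x$, $q$ or the optimal joint law. For small complex $t$ the family $\langle e^{tf}\rangle$ is multiplicative, with base within $1/2$ of 1. By (R3) its logarithm is holomorphic in $t$ and bounded by $Ln$. Cauchy's estimates give ${\rm Var}f\le Ln$ and
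\begin{equation}\label{cgf}
\log\langle e^{tf}\rangle=t\langle f\rangle+\tfrac12t^2\,{\rm Var}f+O(n|t|^3).
\end{equation}
If ${\rm Var}f$ is of order $n$, Esseen's smoothing inequality \cite{feller} then shows that the distribution function of $f$ is uniformly within $O(n^{-1/2})$ of the normal one with the same mean and variance.

Fix $0<\theta<1$, and let $\zeta_\theta$ be the $\theta$-quantile of the standard normal law. Let $M^*$ be the largest size of a code on $\Lambda$ with average error at most $\theta$. Feinstein's lemma \cite{feinstein} provides, for any $R$, a code with $M$ words and error at most $\Pr[\iota\le R]+Me^{-R}$. Taking $M=\lfloor e^R/\sqrt n\rfloor$ gives
$$
\log M^*\ge C_\Lambda+\sigma\zeta_\theta-\tfrac12\log n-O(1).
$$

For the converse, split each decoding set according to whether $W_x/Q>e^R$, where $Q$ is any positive output law. This gives the standard bound
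\begin{equation}\label{conv}
1-\theta\le\max_xW_x\big[\log(W_x/Q)>R\big]+e^R/M^*.
\end{equation}
The obstacle is that $v(x)$ varies with the codeword. Mixtures of output laws are used for this purpose in the memoryless case \cite{hayashi}. Here two tilted Gibbs distributions suffice.

Let $G=U(w^+)^{\otimes\Lambda}v$, with $v$ restricted to $\X_0^\Lambda$. This family is additive, with $W^0G=v$ and $\langle G\rangle_q=\sigma^2$. As in (\ref{gap}), $|v-WG|\le LN$. Put
$$
q_\pm\propto q\,e^{\pm tG},\qquad t=\ell/\sqrt n,\qquad Q=\tfrac12(q_++q_-),
$$
with $\ell$ chosen below. Given $x$, let $\delta=WG(x)-\sigma^2$ and $f=\log(W_x/q_\pm)$, where the sign is that of $\delta$. Then $\log(W_x/Q)\le f+\log2$. By (\ref{gap}) and (\ref{cgf}), the mean and standard deviation $\sigma_x$ of $f$ under $W_x$ satisfy, for large $n$,
\begin{align*}
\langle f\rangle&\le C_\Lambda-N/L-\ell|\delta|/\sqrt n+L\ell^2,\\
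|\sigma_x-\sigma|&\le L\ell+L(|\delta|+N)/\sqrt n.
\end{align*}
The $(\theta+n^{-1/2})$-quantile of $f$ is at most
$$
\langle f\rangle+\sigma\zeta_\theta+L_\theta(1+|\sigma_x-\sigma|),
$$
with $L_\theta$ independent of $x$ and $\ell$. This follows from the normal approximation when $\sigma_x\ge\sigma/2$, and from Chebyshev's inequality otherwise.

Choose $\ell=LL_\theta$. For large $n$ the terms in $|\delta|$ and $N$ then have a nonpositive sum. So some $R=C_\Lambda+\sigma\zeta_\theta+O(1)$ makes the maximum in (\ref{conv}) at most $1-\theta-n^{-1/2}$, and $M^*\le\sqrt n\,e^R$. This proves the second result.

\medskip\noindent{\bf Theorem 2.} {\it For $\varepsilon_0$ small enough in Theorem 1 and every fixed $0<\theta<1$,
$$
\big|\log M^*-C_\Lambda-\sigma\zeta_\theta\big|\le\tfrac12\log n+O(1)
$$
as $n\to\infty$, uniformly in $\Lambda$ and $V$. Here $\sigma^2$ is the variance of $\iota$.}

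\subsection{Symmetric Channel with Crosstalk}

Take Ising spins on a chain, and let each received spin also feel the previously sent one:
$$
H=-J\sum_ix_iy_i-J'\sum_ix_{i-1}y_i .
$$
Given $x$, the $y_i$ are independent with means
$$
m_i=ax_i+bx_{i-1},\qquad a\pm b=\tanh\beta(J\pm J').
$$
At the first site take $m_1=ax_1$, that is, set $x_0=0$ in this formula. Assume $|b|<a$ and put $\rho=b/a$.

Let $S(m)$ be the entropy of a spin with mean $m$, and define $s_0,s_1$ by $s_0\mp s_1=S(a\pm b)$. Then $s_1=\frac12\int_{a-b}^{a+b}\artanh m\,dm$ and
$$
s(x)=S(a)+\sum_{j=2}^n(s_0-s_1x_{j-1}x_j).
$$
For fixed $j\ge2$ the sum $\sum_{i<j}(-\rho)^{j-i-1}m_i$ telescopes to $ax_{j-1}$. Therefore
$$
W\sum_{i<j}(-\rho)^{j-i-1}y_iy_j=a^2(x_{j-1}x_j+\rho),
$$
and $W\Phi=s$ is solved by
\begin{gather}
\Phi=S(a)+(n-1)(s_0+\rho s_1)-\sum_{i<j}\kappa_{ij}y_iy_j,\label{kb}\\
\kappa_{ij}=\kappa(-\rho)^{|j-i|-1},\qquad\kappa=s_1/a^2.\nonumber
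\end{gather}
This is the Ising chain with exponential couplings of Kac and Baker \cite{kac,baker}, with signs allowed. By (\ref{golden}), $\log\sum_ye^{-\Phi}$ is always an upper bound on the capacity. It is attained if $p=qW^{-1}$ is positive.

The inverse of the channel is
$$
W^{-1}(y,x)=\prod_i\frac{a-bx_{i-1}x_i+x_iy_i}{2a}.
$$
Indeed, its average under $W_{x'}$ is 1 if $x'=x$, and has a zero factor at the first disagreement otherwise. Put $\tau_i=x_iy_i$, $\tanh h_i=a-bx_{i-1}x_i$ and $g_{ij}=\kappa_{ij}x_ix_j$. Then $p(x)$ is a positive multiple of
$$
\Xi(h)=\sum_\tau e^{\sum_{i<j}g_{ij}\tau_i\tau_j}\prod_i\tau_ie^{h_i\tau_i}.
$$

Fix $\xi>0$ and let $D_i=\sum_{j\ne i}|g_{ij}|$. The claim is that, wherever $h_i\ge\xi+D_i\coth\xi$ for all $i$,
$$
\Xi>0,\qquad0<\partial_{h_i}\log\Xi\le\coth\xi.
$$
Use induction on the number of sites, starting from $\Xi=1$ for none. Decimating site $i$ gives $\Xi=e^{h_i}\Xi_+-e^{-h_i}\Xi_-$, where $\Xi_\pm$ is the smaller system in the fields $h_j\pm g_{ij}$. Since $\coth\xi>1$, the segment joining these fields satisfies the hypothesis for the smaller system. So $\Xi_\pm>0$, and $\vartheta=\frac12\log(\Xi_+/\Xi_-)$ obeys $|\vartheta|\le D_i\coth\xi$. Now
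$$
\Xi=2\sqrt{\Xi_+\Xi_-}\,\sinh(h_i+\vartheta),\qquad h_i+\vartheta\ge\xi,
$$
and $\Xi_\pm$ do not depend on $h_i$. Both assertions follow.

Summing the geometric series for $D_i$ shows that $p>0$ for all $n$ provided that, for some $\xi>0$,
\begin{equation}\label{range}
\artanh(a-|b|)\ge\xi+\frac{2|s_1|\coth\xi}{a(a-|b|)}.
\end{equation}
For each $0<a<1$ this holds on an interval of $b$ around zero. For example, take $a=0.75$, $|b|\le0.04$ and $\xi=0.4$. The left side exceeds $0.88$. Since $|s_1|\le|b|\artanh(a+|b|)$, the right side is below $0.83$.

Some restriction is necessary. For $n=2$, $p(x)$ is proportional to $a(a-bx_1x_2)+x_1x_2\tanh\kappa$, which takes negative values when $b=a/2$ and $a$ is small.

Finally, let $b\ne0$ satisfy (\ref{range}), and suppose that a stationary hidden Markov input with finitely many states attains the capacity per site. Its stationary output law $P$ is also hidden Markov. Hence the matrices $P(y_{-k}\ldots y_0\,y_1\ldots y_k)$, with rows indexed by the past and columns by the future, have rank at most some $R$ independent of $k$.

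Since $W\Phi=s$, the mutual information is the output entropy minus $\langle\Phi\rangle$. The convention at the first site changes this by $O(1)$. So $P$ maximizes entropy minus energy per site for the interaction (\ref{kb}). By the Lanford--Ruelle theorem \cite{lr}, a translation invariant maximizer for an absolutely summable interaction is a Gibbs state.

Start from the all-plus word and flip the spins at $-i$ and $j+1$, where $0\le i,j\le R$. By the Gibbs property, the ratio of the new probability to the old tends, as $k\to\infty$, to a fixed positive constant times
$$
\exp\big[4\kappa(-\rho)^i(-\rho)^j\big].
$$
Here $\kappa\ne0$ and the numbers $(-\rho)^i$ are distinct. A nontrivial combination of $R+1$ distinct real exponentials has at most $R$ real zeros, so this matrix is nonsingular. That contradicts the rank bound, and the third result follows.

\medskip\noindent{\bf Theorem 3.} {\it Under (\ref{range}), the capacity of $n$ sites is $\log\sum_ye^{-\Phi}$ with $\Phi$ given by (\ref{kb}). The capacity per site is
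$$
\lim_{n\to\infty}\frac1n\log\sum_ye^{\sum_{i<j}\kappa_{ij}y_iy_j}-s_0-\rho s_1 .
$$
If $b\ne0$, no stationary hidden Markov input with finitely many states attains it.}
\medskip

The information rate is upper semicontinuous in the input law, being an output entropy rate minus a continuous energy. Stationary Markov laws of a given order form a compact set. The Markov capacity of every finite order is therefore strictly below the capacity.

\section{Summary}

The equivalence of capacity and free energy extends from independent pairs to all weakly interacting lattices of nondegenerate units, and the extremization can be carried out uniformly in the volume. The optimal sender and receiver have exponentially decaying Hamiltonians. The first two cumulants of the decimation work give the first two terms of the logarithm of the optimal code size.

The general threshold $\varepsilon_0$ has not been evaluated, and strong interactions are not treated. In particular, the Ising channel of Berger and Bonomi \cite{bb}, which is the point $a=b=1/2$, lies outside the range (\ref{range}).

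\end{document}
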